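\documentclass[a4paper,reqno]{amsart}
\usepackage{amssymb,amsmath}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\bd}{\mathbf{d}}

\begin{document}
\title{Uniform degree bounds for the homology of vector fields}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
Let $L_1$ be the Lie algebra of polynomial vector fields on the line with a double zero at the origin. We show that its $q$-th homology with coefficients in a tensor product of $r$ density modules vanishes above degree $(q+1)^2r(r+1)-r+\frac12(3q^2+q)$, for all complex weights. The exponent of $r$ is optimal for every $q$. This answers a question of Chen, Su, Wu and Xiao. We extend the bound to zeros of any order and to tensor fields of arbitrary type in several variables.
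\end{abstract}
\maketitle

\section{Introduction and outline of paper}
Invariant differential operators between tensor fields, and the obstructions to deforming them, are governed by the homology of the Lie algebra of vector fields that vanish to second order at a point (see \cite{FF80,FF82,F86,Gr80,K82}). This homology is graded, and the degree corresponds to the order of the operators. We bound the degree independently of the type of the tensor fields.

\subsection{Densities on the line}
We work over $\C$ and identify a vector field $f(t)\partial_t$ with the polynomial $f$. For $k\ge0$, let $L_k:=t^{k+1}\C[t]\partial_t$, graded by $\deg(t^{m+1}\partial_t)=m$. For $d\in\C$, let $\cD_d:=\C[x]$ be the module of densities of weight $d$, with action $f\cdot h=fh'+df'h$. For $\bd=(d_1,\dots,d_r)\in\C^r$, put $|\bd|:=d_1+\dots+d_r$ and
$$Q_\bd:=\cD_{d_1}\otimes\dots\otimes\cD_{d_r}=\C[x_1,\dots,x_r]\,.$$
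We grade $Q_\bd$ by polynomial degree and write $H_q(L_k,Q_\bd)_j$ for the part of the Lie algebra homology of total degree $j$. The dual of $H_0(L_1,Q_\bd)_j$ is the space of invariant $r$-linear differential operators $Q_\bd\to\cD_{|\bd|+j}$. Set
$$b_q(r):=\sup\{j:H_q(L_1,Q_\bd)_j\ne0\text{ for some }\bd\in\C^r\}\,.$$

Goncharova \cite{G73} computed the homology with trivial coefficients. Feigin and Fuks \cite{FF80} computed it for one density module and studied tensor products under non-resonance conditions. In their proof of Gelfand's finiteness conjecture, Feigin, Kanel-Belov and Khoroshkin \cite{FKK} showed that $H_q(L_k,Q_\bd)$ is finite dimensional for each fixed $\bd$. That statement does not imply that $b_q(r)$ is finite. Indeed,
$$t^{m+1}\partial_t\cdot x^a=\{a+(m+1)d\}\,x^{a+m}\,,$$
so structure constants vanish in arbitrarily high degrees as the weights vary. Uniform bounds for $q=0$ and $q=1$ are due to Chen, Su, Wu and Xiao \cite{CSWX}:

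\begin{theorem}\label{thm-1.1}
Let $r\ge1$.
\begin{enumerate}
\item $b_0(r)\le r^2-r+1$.
\item $b_1(r)\le(r+1)(r+2)$.
\end{enumerate}
\end{theorem}

\subsection{Higher homology}
Among the open questions in \cite{CSWX} are whether $b_q(r)$ is finite for $q\ge2$, and whether $b_q(r)=O_q(r^2)$. Our main result answers both in the affirmative and shows that quadratic growth occurs for every $q$.

\begin{theorem}\label{thm-1.2}
Let $q\ge0$ and $r\ge1$.
\begin{enumerate}
\item $b_q(r)\le(q+1)^2r(r+1)-r+\frac12(3q^2+q)$.
\item $b_q(r)\ge\frac12r(r-1)+\frac12(3q^2-q)$.
\end{enumerate}
\end{theorem}

In the first two cases left open by Theorem \ref{thm-1.1}, this gives
$$b_2(r)\le9r^2+8r+7\quad\text{and}\quad b_3(r)\le16r^2+15r+15\,.$$
We do not claim that the constants are sharp. For $q\le1$, those of Theorem \ref{thm-1.1} are better.

\subsection{Extensions and jumping loci}
Let $\mathfrak w:=\C[t]\partial_t$, and let $\widehat\cD_{d_0}:=\C[[x]]$ be the module of formal densities of weight $d_0$. Theorem \ref{thm-1.2} reduces the computation of the $q$-th homology, for all weights at once, to two finite matrices whose entries are affine functions of $\bd$. We obtain:

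\begin{corollary}\label{cor-1.1}
Fix $q\ge0$ and $r\ge1$.
\begin{enumerate}
\item The function $\bd\mapsto\dim H_q(L_1,Q_\bd)$ is bounded on $\C^r$ and is upper semicontinuous in the Zariski topology.
\item If $\operatorname{Ext}^q_{\mathfrak w}(Q_\bd,\widehat\cD_{d_0})\ne0$, then $d_0-|\bd|$ is an integer between $0$ and the bound of Theorem \ref{thm-1.2} (1).
\end{enumerate}
\end{corollary}

\subsection{Zeros of higher order and several variables}
Let $L_k(n)$ be the Lie algebra of polynomial vector fields on $\C^n$ that vanish to order at least $k+1$ at the origin. A field with homogeneous coefficients of degree $m+1$ has degree $m$. A finite dimensional $\mathfrak{gl}_n$-module $V$ defines the module of tensor fields $T(V):=\C[t_1,\dots,t_n]\otimes V$, with action
$$f\partial_b\cdot(h\otimes v)=f\,\partial_bh\otimes v+\sum_{a=1}^nh\,\partial_af\otimes E_{ab}v\,.$$
We place $V$ in degree $0$. For $k\ge1$, define
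\begin{gather*}
\sigma_k(q):=2kq+\tfrac32q(q-1),\qquad
K_k(q):=\begin{cases}(q+1)^2&\text{if }k=1,\\(q+1)(\sigma_k(q)+1)&\text{if }k\ge2,\end{cases}\\
\beta_k(q,r):=\tfrac12(k+1)K_k(q)\,r(r+1)-r+\sigma_k(q)\,.
\end{gather*}
The function $\beta_k$ is increasing in $q$ and in $r$, and $\beta_1(q,r)$ is the bound of Theorem \ref{thm-1.2} (1). The next result makes the finiteness theorem of \cite{FKK} for $L_k(n)$ uniform in the coefficients.

\begin{theorem}\label{thm-1.3}
Let $k,r\ge1$ and $q\ge0$.
\begin{enumerate}
\item If $\bd\in\C^r$ and $j>\beta_k(q,r)$, then $H_q(L_k,Q_\bd)_j=0$.
\item If $V_1,\dots,V_r$ are any finite dimensional $\mathfrak{gl}_n$-modules, then
$$H_q\big(L_k(n),T(V_1)\otimes\dots\otimes T(V_r)\big)_j=0\quad\text{for}\quad j>n\{\beta_k(q,r+q)+(k+1)q\}\,.$$
\end{enumerate}
\end{theorem}

\subsection{Outline of the paper}
The proofs are given in Section \ref{sect-2}. We argue by induction on the number of variables, restricting to the hyperplanes $x_i=0$ and $x_i=x_m$. This restriction comes from \cite{FKK}. For $q=0$, it is combined in \cite[Lemmas 3.2 and 3.3]{CSWX} with vector fields whose coefficients depend on the points $x_i$, and we use the same device.

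For general $q$, the induction requires a product $B$ of $O_q(r)$ linear forms such that the inclusion $BQ_\bd\subset Q_\bd$ induces zero on $H_q$ in a given high degree. We construct $B$ in Lemma \ref{lem-2.5}. The construction uses the Lie algebra of fields that also vanish doubly at every $x_i$. Its homology is a free module over $\C[x_1,\dots,x_r]$. Moreover, dilation about any one of the points satisfies a polynomial equation on this homology, and the equation does not depend on the number of points.

The lower bound in Theorem \ref{thm-1.2} has order $r^2+q^2$, while the upper bound has order $(q+1)^2r^2$. We do not know whether $b_q(r)\le C(r+q)^2$ for an absolute constant $C$.

\section{Vector fields with moving zeros}\label{sect-2}
Section \ref{sect-2.1} states what we need about homology with trivial coefficients. Section \ref{sect-2.2} applies it to fields with several zeros. Section \ref{sect-2.3} introduces a class of modules that is closed under restriction. In Sections \ref{sect-2.4} and \ref{sect-2.5} we construct chain homotopies and use them to show that certain inclusions vanish on homology. The results of the introduction are deduced in Sections \ref{sect-2.6}--\ref{sect-2.8}.

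\subsection{Goncharova's theorem}\label{sect-2.1}
For a module $M$ over a Lie algebra $\mathfrak g$, the boundary on $\Lambda^*\mathfrak g\otimes M$ is
\begin{equation}\label{eqn-2.a}
\begin{aligned}
\partial(f_1\wedge\dots\wedge f_q\otimes h)
&=\sum_\mu(-1)^{\mu-1}f_1\wedge\dots\widehat{f_\mu}\dots\wedge f_q\otimes f_\mu\cdot h\\
&+\sum_{\mu<\nu}(-1)^{\mu+\nu-1}[f_\mu,f_\nu]\wedge f_1\wedge\dots\widehat{f_\mu}\dots\widehat{f_\nu}\dots\wedge f_q\otimes h\,.
\end{aligned}
\end{equation}
We identify a wedge product $f_1\wedge\dots\wedge f_\ell$ of fields on the line with the antisymmetric polynomial $\det(f_\mu(t_\nu))$. With trivial coefficients, $\partial z$ then involves only the first derivatives of $z$ along the diagonals $t_\mu=t_\nu$. Put $\Delta:=\prod_{\mu<\nu}(t_\mu-t_\nu)$. Every chain divisible by $\Delta^3$ is therefore a cycle. Such cycles are called {\it stable}.

The following theorem is due to Goncharova \cite{G73}. For the polynomial description of the stable cycles and a complete treatment, see Gelfand, Feigin and Fuks \cite{GFF78} and Weinstein \cite{W10}.

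\begin{theorem}\label{thm-2.1}
Let $k\ge1$.
\begin{enumerate}
\item $\sum_{\ell\ge0}\dim H_\ell(L_k)\,T^\ell=(1+T)(1-T)^{-k}$.
\item $H_\ell(L_k)$ vanishes above degree $\sigma_k(\ell)$. The degrees occurring in $H_\ell(L_1)$ are $\frac12(3\ell^2\pm\ell)$.
\item Every class in $H_\ell(L_k)$ is represented by a stable cycle, that is, by a chain $\Delta^3(t_1\cdots t_\ell)^{k+1}S$ with $S$ a symmetric polynomial.
\end{enumerate}
\end{theorem}

Let $\Sigma_k(\ell)$ be the set of degrees occurring in $H_0(L_k)\oplus\dots\oplus H_\ell(L_k)$. Then $\Sigma_k(\ell)\subset\{0,\dots,\sigma_k(\ell)\}$ and $\#\Sigma_1(\ell)=2\ell+1$. Consequently,
\begin{equation}\label{eqn-2.b}
\sum_{\ell=0}^q\#\Sigma_1(\ell)=(q+1)^2\le K_k(q)\quad\text{and}\quad
\sum_{\ell=0}^q\#\Sigma_k(\ell)\le K_k(q)\,.
\end{equation}

\subsection{Fields with several zeros}\label{sect-2.2}
Fix $k\ge1$ and $s\ge1$, and let $Q:=\C[x_1,\dots,x_s]$. We call the linear forms $\pm x_i$ and $x_i-x_m$ $(i\ne m)$ {\it admissible}. Let $R$ be the ring obtained from $Q$ by inverting them. Put $x_0:=0$, $k_0:=k$, and $k_i:=1$ for $1\le i\le s$. Define
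$$P:=\prod_{i=0}^s(t-x_i)^{k_i+1},\qquad\cL:=t^{k+1}Q[t]=Q\otimes L_k,\qquad\cN:=P\,Q[t]\,.$$
Since $P$ is monic in $t$, both $\cN$ and $\cL/\cN$ are free $Q$-modules. The bracket $[F,G]=FG_t-GF_t$ makes $\cN$ a graded Lie algebra over $Q$. Let $H_*(\cN)$ be the homology of its $Q$-linear chain complex $\Lambda_Q^*\cN$. For $y\in\C^s$, let $\mathfrak n_y$ be the Lie algebra obtained by setting $x=y$. Note that $\mathfrak n_0=L_{k+2s}$.

The idea of comparing $L_{k+2s}$ with algebras of fields having several zeros goes back to Retakh and Feigin \cite{RF82}. We prove the two statements about this family that we need.

\begin{lemma}\label{lem-2.1}
The $Q$-module $H_\ell(\cN)$ is free of rank $\dim H_\ell(L_{k+2s})$. Its specialization at any $y\in\C^s$ is naturally isomorphic to $H_\ell(\mathfrak n_y)$.
\end{lemma}

\begin{proof}
Choose a basis of $H_*(L_{k+2s})$ represented by homogeneous stable cycles $\Delta^3(t_1\cdots t_\ell)^{k+2s+1}S$. Each of them lifts to the homogeneous cycle
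$$\Delta^3P(t_1)\cdots P(t_\ell)S\in\Lambda_Q^\ell\cN\,.$$
We obtain a graded chain map $Q\otimes H_*(L_{k+2s})\to\Lambda_Q^*\cN$, where the source has zero differential. Its cone is a complex of free $Q$-modules which is acyclic modulo the ideal $(x_1,\dots,x_s)$. The filtration of the cone by the powers of this ideal has acyclic quotients and is finite in each degree, so the cone is acyclic. Being a bounded below complex of free modules, it is contractible. Our map is thus a homotopy equivalence, and it remains one after any change of base.
\end{proof}

We next introduce a dilation about each of the points $x_0,\dots,x_s$. The polynomial $\varphi(v):=1-(k+1)v^k+kv^{k+1}$ has a double root at $v=1$. Set
\begin{align*}
B_0&:=\prod_{m=1}^sx_m^{k+1},&U_0&:=t\prod_{m=1}^s\varphi(t/x_m),\\
B_i&:=x_i^{k+1}\prod_{m\ne0,i}(x_i-x_m)^2,&U_i&:=\frac{P}{(t-x_i)B_i}\qquad(1\le i\le s)\,.
\end{align*}
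For $0\le i\le s$, the polynomial $B_i$ is a product of at most $(k+1)s$ admissible forms. The field $U_i\in B_i^{-1}Q[t]$ has degree $0$, and in $R[t]$ we have
\begin{equation}\label{eqn-2.c}
U_i\equiv t-x_i\ \bmod(t-x_i)^{k_i+1},\qquad U_i\equiv0\ \bmod(t-x_m)^{k_m+1}\quad(m\ne i)\,.
\end{equation}
In particular, $\operatorname{ad}U_i$ is an $R$-linear derivation of $R\otimes_Q\cN$, so it acts on $R\otimes_QH_\ell(\cN)$.

\begin{lemma}\label{lem-2.2}
For $0\le i\le s$, we have $\prod_{w\in\Sigma_{k_i}(\ell)}(\operatorname{ad}U_i-w)=0$ on $R\otimes_QH_\ell(\cN)$.
\end{lemma}

\begin{proof}
The real points $y$ with $0=y_0<y_1<\dots<y_s$ are Zariski dense. By Lemma \ref{lem-2.1}, it suffices to prove the identity on $H_\ell(\mathfrak n_y)$ for such $y$. We do this by finding a basis of eigenvectors in the dual space $H^\ell(\mathfrak n_y)$.

\smallbreak\noindent{\it Step 1: cocycles.}
For $0\le m\le s$, the coordinate $t-y_m$ embeds $\mathfrak n_y$ in $L_{k_m}$. Choose homogeneous cocycles representing a basis of $H^*(L_{k_m})$ and restrict them to $\mathfrak n_y$. Each is a finite linear combination of Taylor coefficients at $y_m$. For $1\le m\le s$, we also take the Gelfand--Fuks integral
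$$\omega_m(f,g):=\int_{y_{m-1}}^{y_m}(f'g''-f''g')\,dt\,.$$
The cyclic sum of $[f,g]'h''-[f,g]''h'$ is the derivative of the Wronskian of $f,g,h$. Hence $\omega_m$ is a cocycle on the algebra $\mathfrak s_y\supset\mathfrak n_y$ of all polynomial fields vanishing at $y_0,\dots,y_s$. Consider the products
\begin{equation}\label{eqn-2.d}
\gamma_0\wedge\dots\wedge\gamma_s\wedge\omega_1^{e_1}\wedge\dots\wedge\omega_s^{e_s},
\end{equation}
where $\gamma_m$ runs over the chosen cocycles at $y_m$ and $e_m\ge0$. By Theorem \ref{thm-2.1} (1), these products are counted by the series
$$\frac{1+T}{(1-T)^k}\left(\frac{1+T}{1-T}\right)^s\frac1{(1-T^2)^s}=\frac{1+T}{(1-T)^{k+2s}}\,.$$
By Lemma \ref{lem-2.1}, this is the Poincar\'e series of $\mathfrak n_y$. The products therefore give a basis of $H^*(\mathfrak n_y)$ as soon as their classes are independent.

\smallbreak\noindent{\it Step 2: independence.}
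Suppose that a non-trivial linear combination $\Gamma$ of the $\ell$-cochains (\ref{eqn-2.d}) is a coboundary. Then $\Gamma$ vanishes on every cycle
\begin{equation}\label{eqn-2.e}
\Delta^3P(t_1)\cdots P(t_\ell)\,S,
\end{equation}
where $x=y$ and $S$ is a symmetric polynomial. The formulas defining $\Gamma$ extend it to a compactly supported distribution on $\mathbb R^\ell$. By polynomial approximation, $\Gamma$ vanishes on (\ref{eqn-2.e}) for every smooth symmetric function $S$.

Among the terms of $\Gamma$ with non-zero coefficient, select one with $e_1+\dots+e_s$ maximal. Using the data of this term, form the following smooth chains.
\begin{enumerate}
\item For $0\le m\le s$, use Theorem \ref{thm-2.1} (3) to choose a stable cycle of $L_{k_m}$ on which $\gamma_m$ is $1$ and the other chosen cocycles are $0$. Translate it to $y_m$. Multiply it by $\prod_\mu\chi_m(t_\mu)$, where $\chi_m$ is a cutoff function equal to $1$ near $y_m$.
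\item For $1\le m\le s$, take $e_m$ chains of the form $(t_1-t_2)^3\psi(t_1)\psi(t_2)$, where each $\psi$ is a non-zero real bump function supported in $(y_{m-1},y_m)$. The value of $\omega_m$ on such a chain is a non-zero multiple of $\int\psi^2$.
\end{enumerate}
Choose all the cutoff and bump functions to have pairwise disjoint supports. The wedge product $Z$ of these chains then has the form (\ref{eqn-2.e}) with $S$ smooth and symmetric.

Evaluate on $Z$ a term of $\Gamma$ with data $(\gamma_m',e_m')$. The result is a signed sum over the ways of distributing the variables among the factors of that term. The factors $\gamma'_m$ see only jets at $y_m$, and $\omega_m$ is supported on the diagonal of $[y_{m-1},y_m]^2$. Thus the two variables of a chain of type (2) must both be assigned to one factor $\omega_m$. The value is therefore zero unless $e_m'\ge e_m$ for all $m$, and maximality then forces $e_m'=e_m$. In that case the chains of type (2) use up all the factors $\omega_m$, so the chain of type (1) at $y_m$ must be assigned to $\gamma_m'$. This gives a non-zero value exactly when $\gamma'_m=\gamma_m$ for all $m$. Hence $\Gamma(Z)\ne0$, a contradiction.

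\smallbreak\noindent{\it Step 3: eigenvalues.}
The field $U_i$, specialized at $y$, acts on $H^*(\mathfrak n_y)$ as a derivation. It lies in $\mathfrak s_y$, so Cartan's formula shows that it annihilates the classes of the $\omega_m$. If $m\ne i$, then by (\ref{eqn-2.c}) it lies in the copy of $L_{k_m}$ at $y_m$, so it annihilates the class of $\gamma_m$. At $y_i$, it differs from the grading field $(t-y_i)\partial_t$ by an element of $L_{k_i}$. The basis (\ref{eqn-2.d}) thus consists of eigenvectors. The eigenvalue on the corresponding element of the dual basis of $H_\ell(\mathfrak n_y)$ is the degree in which $\gamma_i$ is supported, and this degree belongs to $\Sigma_{k_i}(\ell)$.
\end{proof}

\subsection{Restriction to hyperplanes}\label{sect-2.3}
Let $\bd\in\C^s$. The algebra $L_0$ acts on $R$ by
$$f\cdot h=X_fh+\sum_{i=1}^sd_if'(x_i)h,\quad\text{where}\quad X_f:=\sum_{i=1}^sf(x_i)\partial_{x_i}\,.$$
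Each admissible form $u$ divides $X_fu$. So if $g$ is a product of admissible forms, then $gQ$ is a graded submodule. We call $gQ$, regarded as an $L_k$-module, a {\it twisted module} in $s$ variables. Its lowest degree is $\deg g$. For $s=0$, it is the trivial module $\C$. The next lemma is the filtration of \cite{FKK} in the form given in \cite[Lemma 3.3]{CSWX}.

\begin{lemma}\label{lem-2.3}
Let $B$ be a product of $N$ admissible forms. Then $gQ/BgQ$ has a filtration by graded $L_k$-modules whose $N$ quotients are, up to a shift of degree, twisted modules in $s-1$ variables. Their lowest degrees are $\deg g,\dots,\deg g+N-1$.
\end{lemma}

\begin{proof}
Multiplying in the factors of $B$ one at a time reduces us to the case $B=u$. Write $g=u^eg_1$ with $u\nmid g_1$. Then
$$f\cdot(u^eg_1h)=u^e\Big\{f\cdot(g_1h)+e\,\frac{X_fu}u\,g_1h\Big\}\,.$$
Divide by $u^e$ and restrict to $u=0$. This identifies $gQ/ugQ$ with the ideal generated by $g_1|_{u=0}$, which is again a product of admissible forms. If $u=x_i-x_m$, then $X_fu/u$ restricts to $f'(x_i)$, so the two variables merge into one of weight $d_i+d_m+e$. If $u=\pm x_i$, then $X_fu/u$ and $f'(x_i)$ restrict to $0$, because $f\in L_1$. In that case the variable $x_i$ disappears and the other weights are unchanged.
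\end{proof}

\subsection{Chains with variable coefficients}\label{sect-2.4}
Write $C(gQ):=\Lambda^*L_k\otimes gQ=g\,\Lambda_Q^*\cL$. We regard all these complexes as subcomplexes of $\Lambda^*L_0\otimes R=\Lambda_R^*(tR[t])$. For $F=F(t;x)$ and $G=G(t;x)$ in $tR[t]$, and for $h\in R$, define
\begin{align*}
X_F&:=\sum_{i=1}^sF(x_i;x)\partial_{x_i},\\
\{F,G\}&:=FG_t-GF_t+X_FG-X_GF,\\
F*h&:=\sum_{i=1}^s\partial_{x_i}\big(F(x_i;x)h\big)+\sum_{i=1}^s(d_i-1)F_t(x_i;x)h\,.
\end{align*}
In the last line, $\partial_{x_i}$ is applied after the substitution $t=x_i$. If $F=\sum_\nu h_\nu(x)f_\nu(t)$, then $F*h=\sum_\nu f_\nu\cdot(h_\nu h)$.

Formula (\ref{eqn-2.a}) remains true for fields $F_\mu\in tR[t]$, with $\{\,,\}$ in place of $[\,,]$ and $*$ in place of the action. To check this, take $F_\mu=h_\mu f_\mu$ and expand $f_\mu\cdot(h_1\cdots h_qh)$ by the Leibniz rule. The terms in which $f_\mu$ differentiates some $h_\nu$ with $\nu\ne\mu$ supply the last two summands of the brackets $\{F_\mu,F_\nu\}$. (This is the chain complex of a Lie--Rinehart algebra \cite{R63}.) As a consequence, the operator $\theta_Fz:=\partial(F\wedge z)+F\wedge\partial z$ is given by Cartan's formula:
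\begin{equation}\label{eqn-2.f}
\begin{aligned}
\theta_F(F_1\wedge\dots\wedge F_q\otimes h)&=\sum_\mu F_1\wedge\dots\wedge\{F,F_\mu\}\wedge\dots\wedge F_q\otimes h\\
&\quad+F_1\wedge\dots\wedge F_q\otimes F*h\,.
\end{aligned}
\end{equation}

Since $X_{U_i}=0$, the map $F\mapsto\{U_i,F\}$ is $R$-linear. Let $A_i$ be its extension to $\Lambda_R^*(tR[t])$ as an $R$-linear derivation. It preserves total degree. Fix a total degree $j$ and put
\begin{equation}\label{eqn-2.g}
\lambda_0:=j+|\bd|,\qquad\lambda_i:=1-d_i\quad(1\le i\le s)\,.
\end{equation}

\begin{lemma}\label{lem-2.4}
Let $0\le i\le s$.
\begin{enumerate}
\item $\{\cL,\cN\}\subset\cN$. If $G\in\cN$, then $X_G=0$ and $G*h=0$ for all $h\in R$.
\item $\{U_i,\cL\}\subset B_i^{-1}\cN$.
\item $A_i:C(B_igQ)_j\to C(gQ)_j$ is a chain map, and it is homotopic to $\lambda_i$ times the inclusion.
\end{enumerate}
\end{lemma}

\begin{proof}
The last two claims of Assertion (1) hold because $G$ has a double zero at each of $x_1,\dots,x_s$. For $F\in\cL$, let $Y_F:=F\partial_t+X_F$. Then $Y_F(t-x_m)=F(t;x)-F(x_m;x)$ for $0\le m\le s$. Hence the derivation $Y_F$ preserves every power of the ideal $(t-x_m)$. Whenever $X_G=0$, we have
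\begin{equation}\label{eqn-2.h}
\{G,F\}=GF_t-Y_FG\,.
\end{equation}
Assertion (1) follows.

Now take $G=U_i$ in (\ref{eqn-2.h}) and use (\ref{eqn-2.c}). For $m\ne i$, the result is divisible by $(t-x_m)^{k_m+1}$. Modulo $(t-x_i)^{k_i+1}$, it equals
$$(t-x_i)F_t(t;x)-F(t;x)+F(x_i;x)\,.$$
This expression is divisible by $(t-x_i)^{k_i+1}$, by Taylor's formula if $i\ge1$ and because $t^{k+1}$ divides $F$ if $i=0$. Hence $P$ divides $\{U_i,F\}$ in $R[t]$. Since $B_i$ divides $X_FB_i$, we also have $B_i\{U_i,F\}\in Q[t]$. As $P$ is monic, this proves Assertion (2).

If $i\ge1$, then $U_i*h=(d_i-1)h$, so (\ref{eqn-2.f}) gives $\theta_{U_i}=A_i-\lambda_i$. Furthermore, $U_0*h=0$, and $\theta_t$ is multiplication by $j+|\bd|$ in degree $j$. Thus $\theta_{U_0-t}=A_0-\lambda_0$ in that degree. The fields $U_i$ $(i\ge1)$ and $U_0-t$ belong to $B_i^{-1}\cL$ and $B_0^{-1}\cL$, respectively. Exterior multiplication by them therefore maps $C(B_igQ)_j$ to $C(gQ)_j$. It is the homotopy required in Assertion (3).
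\end{proof}

\subsection{An inclusion that vanishes on homology}\label{sect-2.5}
We now play Lemma \ref{lem-2.2} against Lemma \ref{lem-2.4} (3). The first restricts the eigenvalues of $A_i$, and the second prescribes them.

\begin{lemma}\label{lem-2.5}
Let $K:=K_k(q)$. Suppose that $\lambda_i\notin\Sigma_{k_i}(q)$ for some $0\le i\le s$. Then the map
$$H_q(L_k,B_i^KgQ)_j\longrightarrow H_q(L_k,gQ)_j$$
induced by the inclusion is zero.
\end{lemma}

\begin{proof}
For a twisted module $M$, let $\mathcal F_aC(M)$ be spanned by the chains $F_1\wedge\dots\wedge F_p\otimes h$ in which all but at most $a$ of the fields $F_\mu\in\cL$ belong to $\cN$. Then $\mathcal F_{-1}=0$ and $\mathcal F_qC_q=C_q$. By Lemma \ref{lem-2.4} (1), $\mathcal F_a$ is a subcomplex. The only terms of $\partial$ that survive in $\mathcal F_a/\mathcal F_{a-1}$ are the brackets of two elements of $\cN$, and these brackets are $Q$-linear. Since $\cL/\cN$ and $M$ are free over $Q$,
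\begin{equation}\label{eqn-2.i}
H_q\big(\mathcal F_aC(M)/\mathcal F_{a-1}C(M)\big)=H_{q-a}(\cN)\otimes_Q\Lambda_Q^a(\cL/\cN)\otimes_QM\,.
\end{equation}
By Lemma \ref{lem-2.1}, this is a free $Q$-module, so it embeds in its tensor product with $R$. By Lemma \ref{lem-2.4} (2), the map $A_i:C(B_iM)\to C(M)$ respects the filtrations. After tensoring with $R$, it acts on (\ref{eqn-2.i}) as $\operatorname{ad}U_i\otimes1\otimes1$.

Put $n_\ell:=\#\Sigma_{k_i}(\ell)$ and consider the chain maps
$$\Psi_\ell:=\prod_{w\in\Sigma_{k_i}(\ell)}(A_i-w):C(B_i^{n_\ell}M)\longrightarrow C(M)\,.$$
By Lemma \ref{lem-2.2}, $\Psi_{q-a}$ induces zero on (\ref{eqn-2.i}) after tensoring with $R$. By freeness, it already induces zero over $Q$. It therefore takes a $q$-cycle in $\mathcal F_a$ to a cycle that is homologous to one in $\mathcal F_{a-1}$. Apply this successively for $a=q,q-1,\dots,0$. Since $n_0+\dots+n_q\le K$ by (\ref{eqn-2.b}), we find that
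$$\Psi_q\cdots\Psi_0:C(B_i^KgQ)\longrightarrow C(gQ)$$
induces zero on $H_q$.

On the other hand, by Lemma \ref{lem-2.4} (3), this composite is homotopic in degree $j$ to the inclusion multiplied by
$$\prod_{\ell=0}^q\ \prod_{w\in\Sigma_{k_i}(\ell)}(\lambda_i-w)\,.$$
This number is non-zero by hypothesis, and the lemma follows.
\end{proof}

The degree bound now follows by induction.

\begin{lemma}\label{lem-2.6}
Let $gQ$ be a twisted module in $s\ge0$ variables, with arbitrary complex weights. If $j>\deg g+\beta_k(q,s)$, then $H_q(L_k,gQ)_j=0$.
\end{lemma}

\begin{proof}
For $s=0$, this is Theorem \ref{thm-2.1} (2). Let $s\ge1$ and $K:=K_k(q)$. We have
\begin{equation}\label{eqn-2.j}
\beta_k(q,s)-\beta_k(q,s-1)=(k+1)sK-1\ge2(q+1)^2-1\ge\sigma_1(q)\,.
\end{equation}
Hence $\beta_k(q,s)\ge\sigma_k(q)+s\,\sigma_1(q)$. If $\lambda_i\in\Sigma_{k_i}(q)$ for every $0\le i\le s$, then (\ref{eqn-2.g}) gives
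$$j=\lambda_0+\sum_{i=1}^s(\lambda_i-1)\le\sigma_k(q)+s\,\sigma_1(q)\le\beta_k(q,s),$$
contrary to our assumption. So Lemma \ref{lem-2.5} applies for some $i$. By the long exact sequence, $H_q(L_k,gQ)_j$ embeds in $H_q(L_k,gQ/B_i^KgQ)_j$.

By Lemma \ref{lem-2.3}, the module $gQ/B_i^KgQ$ is filtered by shifted twisted modules in $s-1$ variables. Their lowest degrees are at most $\deg g+(k+1)sK-1$. By the induction hypothesis and (\ref{eqn-2.j}), $H_q$ of each of them vanishes in degree $j$. The same is then true of $gQ/B_i^KgQ$.
\end{proof}

\subsection{Proof of Theorem \ref{thm-1.2}}\label{sect-2.6}
Assertion (1) is Lemma \ref{lem-2.6} with $k=1$, $g=1$ and $s=r$.

For Assertion (2), take all the weights equal. The antisymmetric polynomials form a direct summand $M$ of $Q_\bd$. With $c:=\frac12r(r-1)$, the Hilbert series of $M$ is $T^c\prod_{m=1}^r(1-T^m)^{-1}$. Taking the Euler characteristic of $\Lambda^*L_1\otimes M$ in each degree gives
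\begin{equation}\label{eqn-2.k}
\sum_{p,j}(-1)^p\dim H_p(L_1,M)_j\,T^j=T^c\prod_{m>r}(1-T^m)\,.
\end{equation}
Suppose that $H_q(L_1,M)=0$. The minimal graded free resolution of $M$ over the enveloping algebra of $L_1$ then stops, so $H_p(L_1,M)=0$ for all $p\ge q$. By Assertion (1), the left side of (\ref{eqn-2.k}) is a polynomial. This makes $\prod_{m\ge1}(1-T^m)$ a polynomial, contradicting Euler's pentagonal number theorem. Hence $H_q(L_1,M)\ne0$.

The submodules $M_{\ge m}$, for $m\ge c$, filter $M$ with trivial quotients. The induced filtration of the chain complex is finite in each total degree. By Theorem \ref{thm-2.1} (2), $H_q(L_1,M)$ therefore lies in degrees at least $c+\frac12(3q^2-q)$.\hfill\qed

\subsection{Proof of Corollary \ref{cor-1.1}}\label{sect-2.7}
The part of $\Lambda^*L_1\otimes Q_\bd$ of degree at most $\beta_1(q,r)$ computes all of $H_q$. It is a finite dimensional space independent of $\bd$, and its differential depends affinely on $\bd$. This proves Assertion (1).

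The module $\widehat\cD_{d_0}$ is coinduced from the character $\C_{d_0}$ of $L_0$ given by $f\mapsto d_0f'(0)$. By Shapiro's lemma, the group in Assertion (2) is dual to $H_q(L_0,Q_\bd\otimes\C_{-d_0})$. The quotient $L_0/L_1$ is spanned by $t\partial_t$, which acts on $H_*(L_1,Q_\bd)_j\otimes\C_{-d_0}$ as the scalar $j+|\bd|-d_0$. By the Hochschild--Serre spectral sequence \cite{HS53}, the group vanishes unless $H_q(L_1,Q_\bd)$ or $H_{q-1}(L_1,Q_\bd)$ is non-zero in degree $d_0-|\bd|$. Theorem \ref{thm-1.2} (1) completes the proof.\hfill\qed

\subsection{Proof of Theorem \ref{thm-1.3}}\label{sect-2.8}
Assertion (1) is Lemma \ref{lem-2.6} with $g=1$. For Assertion (2), put
$$\mathfrak g:=L_k(n),\qquad\mathfrak h:=\bigoplus_{a=1}^nt_a^{k+1}\C[t_a]\partial_a\cong L_k^{\oplus n},\qquad M:=\bigotimes_{i=1}^rT(V_i)\,.$$
By the Hochschild--Serre spectral sequence of the subalgebra $\mathfrak h$, it is enough to bound the degrees of $H_{q-p}(\mathfrak h,\Lambda^p(\mathfrak g/\mathfrak h)\otimes M)$ for $0\le p\le q$. The exterior power is a direct summand of the tensor power, so we may use $(\mathfrak g/\mathfrak h)^{\otimes p}$ instead.

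The action of $\mathfrak h$ on $T(V_i)$ involves only the commuting operators $E_{aa}$. Triangularizing them gives a finite filtration of $T(V_i)$ whose quotients are external tensor products of $n$ density modules.

Next, sort the monomial fields $t^\nu\partial_b\in\mathfrak g$ by the pair $(\alpha,b)$, where $\alpha_a:=\min(\nu_a,k+1)$. The action of $\mathfrak h$ preserves $b$ and never decreases an exponent. We thus obtain a finite filtration of the $\mathfrak h$-module $\mathfrak g$, with one quotient for each pair $(\alpha,b)$ such that $\sum_a\alpha_a\ge k+1$. This quotient is an external tensor product. Its $a$-th factor is one dimensional and trivial if $\alpha_a\le k$. Otherwise it is $x^{k+1}\cD_0$ for $a\ne b$ and $x^{k+1}\cD_{-1}$ for $a=b$. The lowest degree of the quotient is less than $n(k+1)$. The subalgebra $\mathfrak h$ is spanned by the monomials belonging to $n$ of these pairs, and the remaining pairs give a filtration of $\mathfrak g/\mathfrak h$.

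It follows that $(\mathfrak g/\mathfrak h)^{\otimes p}\otimes M$ has a finite filtration whose quotients are, up to shifts, external tensor products of $n$ twisted modules, each in at most $r+q$ variables. Every quotient has lowest degree at most $nq(k+1)$. By the K\"unneth formula and Lemma \ref{lem-2.6}, its homology $H_{q-p}$ over $\mathfrak h$ vanishes above degree $nq(k+1)+n\beta_k(q,r+q)$. This is the stated bound.\hfill\qed

\end{document}
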